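\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=3cm, a4paper]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cir}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\les}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\normo}[1]{\Big\|#1\Big\|}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[2D cubic derivative Schr\"odinger equation]{Mass flux and scattering
for the 2D cubic derivative Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
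We give short proofs of two theorems of Z.~Guo: the spherically averaged
maximal function estimate for the 2D Schr\"odinger equation, and small data
scattering for the 2D cubic derivative Schr\"odinger equation in the critical
Besov space with one angular derivative. The first follows from the trace
inequality on circles and the dispersive estimate. For the second we iterate
in a space defined by duality from the error term in the mass identity. This
iteration needs neither a maximal function nor angular regularity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We consider the initial value problem
\begin{equation}\label{eq:DNLS}
i\p_tu+\Delta u=\cN(u):=|u|^2\,\ve a\cdot\nabla u+u^2\,\ve b\cdot\nabla\bar u,
\qquad u(0)=u_0,
\end{equation}
for $u:\R\times\R^2\to\C$, with fixed $\ve a,\ve b\in\C^2$. The dilations
$u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$ preserve the equation and the
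$\dot H^{1/2}$ norm of the data, so the critical regularity is $1/2$.

The usual way to recover the derivative in $\cN$ goes back to Kenig, Ponce and
Vega \cite{KPV}. One applies local smoothing to the factor of highest frequency
and a maximal function estimate to the other two. In the anisotropic form due
to Ionescu and Kenig \cite{IK}, the maximal estimate holds in dimensions three
and higher but fails logarithmically in the plane. Substitutes were found in
\cite{BIKT}, using sums of Galilean transformed spaces, and in \cite{Wang},
under stronger assumptions on the data. Guo \cite{Guo} showed that averaging
over circles repairs the estimate, and deduced scattering. His results are as
follows; the notation is recalled in Section~2.

\begin{thm}[Guo]\label{thm:max}
For all $k\in\Z$ and $u_0\in L^2(\R^2)$,
\[
\norm{e^{it\Delta}P_ku_0}_{L^2_{x_1}L^\infty_{x_2,t}L^2_\theta}
\les 2^{k/2}\norm{u_0}_2 .
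\]
\end{thm}

\begin{thm}[Guo]\label{thm:main}
There are $\e,\delta>0$ with the following property. If
$\norm{u_0}_{\dot B^{1/2,1}_{2,1,\theta}}=\e_0\le\e$, then \eqref{eq:DNLS} has
a global solution with $\norm{u}_{F^{1/2}}\les\e_0$, and it is the only
solution with $\norm{u}_{F^{1/2}}\le\delta$. The map $u_0\mapsto u$ is
Lipschitz from this ball into $C(\R;\dot B^{1/2,1}_{2,1,\theta})$, and
$e^{-it\Delta}u(t)$ converges in $\dot B^{1/2,1}_{2,1,\theta}$ as
$t\to\pm\infty$.
\end{thm}

The proof in \cite{Guo} expands in spherical harmonics and uses asymptotics of
Bessel functions, uniform in the order, together with stationary phase. It
continues with a Fourier representation of the inhomogeneous solution, known
local smoothing estimates, the Christ--Kiselev lemma, and a trilinear estimate
in three frequency cases. We reprove both theorems. Apart from the inequalities
of Bernstein and Sobolev, we quote only the two classical bounds
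\eqref{eq:classical}.

Theorem \ref{thm:max} is proved in Section~3, by showing that the free flow
from a circle of radius $r'$ to a circle of radius $r$ has norm
$O(2^k/(r+r'))$. For Theorem \ref{thm:main}, let $L=i\p_t+\Delta$ and measure a
dyadic piece $u$ by, roughly,
\[
[u]^2=\norm{u}_{L^\infty_tL^2_x}^2+\norm{u}_{L^4_{t,x}}^2+\int|Lu||u|\,dxdt .
\]
The last term is the error in the mass identity. That identity, applied to
$u(t,x)v(t,y)$, gives the sharp bilinear $L^2$ estimate in terms of $[u][v]$.
Although $[\,\cdot\,]$ is not a norm, the dual expression
$\sup_{[w]\le1}\int|f||w|$ is one, and we use it for the forcing term. The
linear estimate is then almost automatic, because the solution is itself an
allowed test function. The trilinear estimate becomes one application of the
Cauchy--Schwarz inequality. In Section~4, which is independent of Section~3,
this gives the following result, with $[u]$ defined in \eqref{eq:spaces}.

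\begin{thm}\label{thm:besov}
Let $B$ be either $\dot B^{1/2}_{2,1}$ or $\dot B^{1/2,1}_{2,1,\theta}$. There
is $\delta_0>0$ such that, for $\norm{u_0}_B$ small, \eqref{eq:DNLS} has a
global solution with $[u]\les\norm{u_0}_B$, and it is the only solution with
$[u]\le\delta_0$. The map $u_0\mapsto u$ is Lipschitz into $C(\R;B)$, and
$e^{-it\Delta}u(t)$ converges in $B$ as $t\to\pm\infty$.
\end{thm}

Thus well-posedness and scattering hold without angular regularity. What
remains of Theorem \ref{thm:main} is the bound and the uniqueness in the
particular space $F^{1/2}$, and these are checked in Section~5. The further
theorem of \cite{Guo} on Schr\"odinger maps is not treated here.

\begin{rem}
Deriving bilinear estimates from conservation laws is not new. Planchon and
Vega \cite{PV} did so with virial identities, and Tao \cite{Tao} by applying
local smoothing to the tensor product of two solutions, as we do. The idea of
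measuring a source term by its $L^1$ pairing with the solution comes from the
work of Ifrim and Tataru \cite{IT}; see also \cite{Dod,TZ}. Lemma
\ref{lem:var} contains the embedding $V^2\subset U^4$ of Koch and Tataru
\cite{KT,HHK}, whose short proof we repeat. The closest work is that of
Bejenaru \cite{Bej}, who constructs a space that carries the bilinear estimate
and whose dual can be used for the forcing term. His construction adds several
structures to $V^2$ and relies on bilinear restriction estimates below $L^2$. We
expect that Theorem \ref{thm:besov} can also be derived from it, and we claim
novelty only for the proofs.
\end{rem}

\section{Definitions and Notations}

Implicit constants may depend on $\ve a,\ve b$, but never on a frequency. We
write $\norm{\cdot}_p$ for the norm of $L^p_x$. Convolutions and Fourier
supports refer to $x$, and an integral without a measure is over space-time. On
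$\R^2$ we have the dispersive and Strichartz \cite{Str} estimates
\begin{equation}\label{eq:classical}
\norm{e^{it\Delta}h}_\infty\les|t|^{-1}\norm{h}_1,\qquad
\norm{e^{it\Delta}h}_{L^4_{t,x}}\les\norm{h}_2 .
\end{equation}

We keep the projections of \cite{Guo}. Fix a smooth even $\eta:\R\to[0,1]$,
equal to $1$ on $[-5/4,5/4]$ and supported in $[-8/5,8/5]$, and put
$\chi_k(s)=\eta(2^{-k}s)-\eta(2^{1-k}s)$. For $\ve e\in\cir^1$, the operators
$P_k$ and $P_{k,\ve e}$ have symbols $\chi_k(|\xi|)$ and
$\chi_k(|\xi|)\sum_{|l|\le9}\chi_{k+l}(\xi\cdot\ve e)$. With
$\wt P_k=P_{k-1}+P_k+P_{k+1}$ we have $\wt P_kP_k=P_k$. Let
$\p_\theta=x_1\p_2-x_2\p_1$ and
\[
\norm{h}_{\dot B^{1/2}_{2,1}}=\sum_{k\in\Z}2^{k/2}\norm{P_kh}_2,\qquad
\norm{h}_{\dot B^{1/2,1}_{2,1,\theta}}
=\norm{h}_{\dot B^{1/2}_{2,1}}+\norm{\p_\theta h}_{\dot B^{1/2}_{2,1}} .
\]
Solutions of \eqref{eq:DNLS} are understood through Duhamel's formula, with
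$\cN(u)$ the sum of its Littlewood--Paley expansion. In each class considered,
we will see that this sum converges absolutely in $L^{4/3}_tL^2_x$.

A \emph{$k$-multiplier} is an operator $\Pi=m(2^{-k}D)$, with $m$ in a fixed
bounded subset of $C_c^\infty(\R^2)$. Its kernel is $O(\kappa_k)$, where
$\kappa_k(x)=2^{2k}(1+2^k|x|)^{-3}$. We will often use
\begin{equation}\label{eq:kappa}
|\Pi u|\les\kappa_k*|u|,\qquad \kappa_k*\kappa_k\les\kappa_k,\qquad
\norm{\kappa_k}_1\les1 .
\end{equation}

The rest of this section is needed only in Sections 3 and 5. The space
$L^{p,q}_{\ve e}$ is $L^p$ in the variable $x\cdot\ve e$, with values in $L^q$
of the orthogonal variable and $t$. Let $A_\theta$ be the rotation through the
angle $\theta$, and put
\[
\av u(t,x)=\Big(\int_0^{2\pi}|u(t,A_\theta x)|^2d\theta\Big)^{1/2},\qquad
\norm{u}_M=\norm{\av u}_{L^{2,\infty}_{\ve e}} .
\]
The norm $M$ does not depend on $\ve e$, and it is the norm in Theorem
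\ref{thm:max}. Guo's spaces are given by
\begin{align*}
\norm{u}_{F_k}={}&\norm{u}_{L^\infty_tL^2_x}+\norm{u}_{L^4_{t,x}}
+2^{-k/2}\norm{u}_M
+2^{k/6}\sup_{j,\ve e}\norm{P_{j,\ve e}u}_{L^{6,3}_{\ve e}}\\
&+2^{k/2}\sup_{j,\ve e}
\norm{P_{j,\ve e}(u\circ A_\beta)}_{L^{\infty,2}_{\ve e}L^2_\beta},\\
\norm{u}_{F^{1/2}}={}&\sum_{k\in\Z}2^{k/2}
\big(\norm{P_ku}_{F_k}+\norm{P_k\p_\theta u}_{F_k}\big),
\end{align*}
where the suprema are over $|j-k|\le20$ and $\ve e\in\cir^1$.

Let $D_j=\R\times\{2^j\le|x|<2^{j+1}\}$. Since
$\norm u_M^2=2\int_0^\infty\sup_{t,|x|\ge s}\av u^2\,ds$, we have
\[
\norm u_M^2\sim\sum_{j\in\Z}2^j\norm{\av u}^2_{L^\infty(D_j)} .
\qquad\text{Set}\quad
\norm g_{M'}^2=\sum_{j\in\Z}2^{-j}\norm{\av g}^2_{L^1(D_j)} .
\]
By duality in polar coordinates, $\int|u||g|\les\norm u_M\norm g_{M'}$, and
$\norm u_M\les\sup|\int u\bar g|$ over bounded, compactly supported $g$ with
$\norm g_{M'}\le1$. Finally, $\kappa_k$ is radial, so Minkowski's inequality
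gives $\av{\kappa_k*|u|}\le\kappa_k*\av u$. As $L^{2,\infty}_{\ve e}$ is
translation invariant,
\begin{equation}\label{eq:Mconv}
\norm{\kappa_k*|u|}_M\les\norm u_M .
\end{equation}

\section{Spherically averaged maximal function estimates}

We begin with the flow from one circle to another.

\begin{lem}\label{lem:circle}
Let $\Pi$ be a $k$-multiplier and $K_t$ the convolution kernel of
$e^{it\Delta}\Pi$. For all $t\in\R$, $r,r'>0$ and $\psi\in L^2(\cir^1)$,
\[
\normo{\int_{\cir^1}K_t(r\omega-r'\omega')\psi(\omega')\,d\omega'}_{L^2_\omega}
\les\frac{2^k}{r+r'}\norm{\psi}_{L^2(\cir^1)} .
\]
\end{lem}

\begin{proof}
By scaling, take $k=0$. Suppose first that $r/2\le r'\le2r$, and let
$R_rh(\omega)=h(r\omega)$. As in the radial lemma of Strauss \cite{Strauss},
\[
r\norm{R_rh}_{L^2(\cir^1)}^2
\le2\int_r^\infty\!\!\int_{\cir^1}|h||\p_\rho h|\,\rho\,d\omega d\rho
\le2\norm h_2\norm{\nabla h}_2 .
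\]
Hence $R_r\Pi:L^2(\R^2)\to L^2(\cir^1)$ has norm $O(r^{-1/2})$. Let $\Pi'$ be a
$0$-multiplier whose symbol is $1$ on the support of the symbol of $\Pi$. The
operator in the lemma is $(R_r\Pi)e^{it\Delta}(R_{r'}\Pi')^*$, so its norm is
$O((rr')^{-1/2})$, as required.

In the remaining case $|r\omega-r'\omega'|\ge(r+r')/3$, so it is enough to show
that $|K_t(x)|\les|x|^{-1}$. We have
\[
xK_t=e^{it\Delta}(xK_0)-2it\,e^{it\Delta}\nabla K_0 .
\]
The first term is bounded because its Fourier transform is bounded in $L^1$.
The second is bounded by the dispersive estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Let $\Pi$ be a $k$-multiplier, $|\sigma(t,s)|\le1$, and
\[
Tg(t)=\int\sigma(t,s)e^{i(t-s)\Delta}\Pi g(s)\,ds .
\]
Lemma \ref{lem:circle} and Minkowski's inequality give
\[
\av{Tg}(t,x)\les2^k\int\frac{\av g(s,y)}{|x|+|y|}\,dyds .
\]
Therefore
\[
2^{l/2}\norm{\av{Tg}}_{L^\infty(D_l)}
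\les2^k\sum_j2^{-|l-j|/2}\,2^{-j/2}\norm{\av g}_{L^1(D_j)},
\]
and Young's inequality in $\ell^2$ yields
\begin{equation}\label{eq:ret}
\norm{Tg}_M\les2^k\norm g_{M'} .
\end{equation}
Use this with $\sigma=1$ and with $\Pi^*\Pi$ in place of $\Pi$, and pair with
$g$. The result is
\begin{equation}\label{eq:dualmax}
\normo{\int e^{-is\Delta}\Pi g(s)\,ds}_2\les2^{k/2}\norm g_{M'} .
\end{equation}
For $\Pi=P_k$ this is the dual form of the theorem.
\end{proof}

\section{Cubic Derivative NLS}

Here we prove Theorem \ref{thm:besov}. A \emph{wave} on $\R^d$ is a function
$u\in C(\R;L^2(\R^d))$ with $Lu\in L^1_{\rm loc}(\R;L^2)$, where
$L=i\p_t+\Delta$. Let $W_k$ be the space of waves on $\R^2$ with Fourier
support in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$. For $u\in W_k$ and measurable $f$,
define
\begin{align*}
[u]_k^2&=\norm u_{L^\infty_tL^2_x}^2+\norm u_{L^4_{t,x}}^2
+\int|Lu|\,(\kappa_k*|u|),\\
\norm f_{N_k}&=\sup\Big\{\int|f||w|:\ w\in W_k,\ [w]_k\le1\Big\},
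\end{align*}
and then
\begin{equation}\label{eq:spaces}
[u]=\sum_{k\in\Z}2^{k/2}[P_ku]_k,\qquad
\norm f_N=\norm f_{L^{4/3}_tL^2_x}+\sum_{k\in\Z}2^{k/2}\norm{P_kf}_{N_k} .
\end{equation}
By Fatou's lemma, $N$ is a Banach space. We never use a triangle inequality for
$[\,\cdot\,]_k$. This quantity is homogeneous of degree one and invariant under
translations and rotations. Hence, by \eqref{eq:kappa}, for $u\in W_k$ and any
$k$-multiplier $\Pi$,
\begin{gather}
[\Pi u]_k\les[u]_k,\qquad \int|Lu||u|\les[u]_k^2,\label{eq:mult}\\
\int|f|\,(\kappa_k*|u|)\les\norm f_{N_k}[u]_k,\qquad
\norm{\Pi f}_{N_k}\les\norm f_{N_k}.\label{eq:pair}
\end{gather}
For the second bound in \eqref{eq:mult}, note that $|u|\les\kappa_k*|u|$,
because some $k$-multiplier fixes $u$.

\begin{lem}\label{lem:var}
Let $u$ be a wave on $\R^2$. Suppose that
$\norm{\int\sigma(s)e^{-is\Delta}Lu(s)\,ds}_2\le R$ for every compactly
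supported $\sigma$ with $|\sigma|\le1$. Then $h(t)=e^{-it\Delta}u(t)$ converges
in $L^2$ as $t\to\pm\infty$, and
\[
\norm u_{L^\infty_tL^2_x}+\norm u_{L^4_{t,x}}\les\norm{u(0)}_2+R .
\]
\end{lem}

\begin{proof}
Normalize $\norm{u(0)}_2+R=1$, so that $\norm{h(t)}_2\le1$. Given
$t_0<\dots<t_m$, take $\sigma=\pm1$ on each $(t_{j-1},t_j)$ and average over
the signs. This gives $\sum_j\norm{h(t_j)-h(t_{j-1})}_2^2\le1$, and so the
limits exist.

For $n\ge0$, start at $t=-\infty$ and stop whenever $h$ has moved by $2^{-n}$
since the previous stop. There are at most $4^n$ stops, and freezing $h$ between
them gives a step function $h_n$ with $\sup_t\norm{h-h_n}_2\le2^{-n}$. Put
$h_{-1}=0$. Then $h_n-h_{n-1}$ has $O(4^n)$ steps of norm $O(2^{-n})$. The
Strichartz estimate on each step gives
$\norm{e^{it\Delta}(h_n-h_{n-1})}_{L^4_{t,x}}^4\les4^n2^{-4n}$. Take fourth
roots and sum in $n$.
\end{proof}

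\begin{lem}[Linear estimates]\label{lem:lin}
If $u\in W_k$ and $\norm{Lu}_{N_k}<\infty$, then $e^{-it\Delta}u(t)$ converges
in $L^2$ as $t\to\pm\infty$, and
\[
[u]_k\les\norm{u(0)}_2+\norm{Lu}_{N_k} .
\]
\end{lem}

\begin{proof}
Let $f=Lu$. A free wave $w\in W_k$ has $[w]_k\les\norm{w(0)}_2$ by the
Strichartz estimate. Testing against such waves shows that Lemma \ref{lem:var}
applies with $R\les\norm f_{N_k}$. This gives the limits and, with
\eqref{eq:pair},
\[
[u]_k^2\les(\norm{u(0)}_2+\norm f_{N_k})^2+\norm f_{N_k}[u]_k .
\]
If $f\in L^1_tL^2_x$, then $[u]_k$ is finite and the claim follows. In general,
replace $f$ by $1_{|t|\le T}f$. This does not increase $\norm f_{N_k}$ or
change $u$ for $|t|\le T$, so we may let $T\to\infty$.
\end{proof}

The derivative is gained from the flux of mass through a hyperplane.

\begin{lem}\label{lem:flux}
Let $\ve e\in\R^d$ be a unit vector, $\lambda>0$, and let $U$ be a wave on
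$\R^d$ with Fourier support in $\{\xi\cdot\ve e\ge\lambda,\ |\xi|\le
A\lambda\}$. Then for every $c\in\R$,
\[
\lambda\int_\R\int_{x\cdot\ve e=c}|U|^2\,dS\,dt
\les_{A}\norm U_{L^\infty_tL^2_x}^2+\int|LU||U| .
\]
\end{lem}

\begin{proof}
By scaling and a rigid motion, take $\lambda=1$, $\ve e=\ve e_1$ and $c=0$. Fix
a real Schwartz function $\phi$ on $\R$ with $\phi(0)=1$ and with $\hat\phi$
supported in $[-\frac12,\frac12]$. Put $\Phi(s)=\int_{-\infty}^s\phi^2$ and
$V=\phi(x_1)U$. Since $\phi$ is real,
$\phi^2\im(\bar U\p_1U)=\im(\bar V\p_1V)$, and the mass identity reads
\[
\frac{d}{dt}\int\Phi(x_1)|U|^2dx
=2\im\int\bar V\p_1V\,dx+2\im\int\Phi(x_1)\bar U\,LU\,dx .
\]
The Fourier support of $V$ lies in $\frac12\le\xi_1\le A+\frac12$, so the first
term on the right is at least $\norm{V(t)}_2^2$. By Bernstein's inequality in
$x_1$, this controls $\int_{x_1=0}|V|^2dS=\int_{x_1=0}|U|^2dS$. Now integrate
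in $t$ and use that $\Phi$ is bounded.
\end{proof}

\begin{lem}\label{lem:bil}
If $u\in W_k$ and $v\in W_l$, then
$\norm{uv}_{L^2_{t,x}}\les2^{-|k-l|/2}[u]_k[v]_l$.
\end{lem}

\begin{proof}
If $|k-l|<10$, use the $L^4$ norms. Suppose then that $l\le k-10$. The four
half-planes $\pm\xi_1>2^{k-3}$, $\pm\xi_2>2^{k-3}$ cover the Fourier support of
$u$. By a partition of unity, \eqref{eq:mult} and symmetry, we may assume that
this support lies in $\xi_1\ge2^{k-3}$.

The function $U(t,x,y)=u(t,x)v(t,y)$ is a wave on $\R^4$, with
$LU=Lu\otimes v+u\otimes Lv$. By \eqref{eq:mult},
\[
\norm U_{L^\infty_tL^2_{x,y}}^2+\int|LU||U|\les[u]_k^2[v]_l^2 .
\]
Its frequencies $(\xi,\zeta)$ satisfy $(\xi_1-\zeta_1)/\sqrt2\ge2^{k-4}$ and
$|(\xi,\zeta)|\le2^{k+3}$. Lemma \ref{lem:flux} for the hyperplane $x_1=y_1$
gives
\[
\int|u(t,x_1,x_2)|^2|v(t,x_1,y_2)|^2\,dy_2\,dx\,dt\les2^{-k}[u]_k^2[v]_l^2 .
\]
Finally, $|v(t,x_1,x_2)|^2\les2^l\int|v(t,x_1,y_2)|^2dy_2$ by Bernstein's
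inequality.
\end{proof}

\begin{lem}[Nonlinear estimates]\label{lem:tri}
For $j=1,2$ we have $\norm{uv\,\p_jw}_N\les[u][v][w]$. The same holds if any of
the three factors is conjugated.
\end{lem}

\begin{proof}
Expand the three functions into dyadic pieces, and note that
$[2^{-k}\p_jP_kw]_k\les[P_kw]_k$ by \eqref{eq:mult}. After relabelling, each
term is a product $z_1z_2z_3$ of pieces with indices $k_1\le k_2\le k_3$, times
a constant of size at most $2^{k_3}$. Up to conjugation, $z_i\in W_{k_i}$ and
$[z_i]_{k_i}\les c_i$, where $c_1,c_2,c_3$ are the values of
$[\,\cdot\,]_{k_i}$ on the original pieces. It suffices to show that
\[
2^{k_3}\norm{z_1z_2z_3}_N\les Q:=2^{(k_1+k_2+k_3)/2}c_1c_2c_3 .
\]
First, by Bernstein's inequality and Lemma \ref{lem:bil},
\begin{equation}\label{eq:tri1}
2^{k_3}\norm{z_1z_2z_3}_{L^{4/3}_tL^2_x}
\le2^{k_3}\norm{z_1}_{L^4_tL^\infty_x}\norm{z_2z_3}_{L^2_{t,x}}\les Q .
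\end{equation}
Next, let $l_1\le l_2\le l_3\le l_4$ be the numbers $k,k_1,k_2,k_3$ in
increasing order. If $P_k(z_1z_2z_3)\ne0$, then $l_4-l_3\le3$. Hence
$k\le k_3+3$ and $l_3,l_4=k_3+O(1)$. Let $z_0\in W_k$ with $[z_0]_k\le1$. Pair
the function of index $l_1$ with that of index $l_3$, and pair the other two.
The Cauchy--Schwarz inequality and Lemma \ref{lem:bil} give
\begin{equation}\label{eq:tri2}
2^{k/2+k_3}\int|z_0z_1z_2z_3|
\les2^{k/2+k_3}\,2^{(l_1+l_2-l_3-l_4)/2}c_1c_2c_3\sim2^{k-k_3}Q .
\end{equation}
By \eqref{eq:pair}, this bounds $2^{k/2+k_3}\norm{P_k(z_1z_2z_3)}_{N_k}$. Sum
over $k\le k_3+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:besov}]
First let $B=\dot B^{1/2}_{2,1}$. For $u_0\in B$ and $f\in N$, put
\[
S(u_0,f)=e^{it\Delta}u_0-i\int_0^te^{i(t-s)\Delta}f(s)\,ds .
\]
Applying Lemma \ref{lem:lin} to each dyadic piece of $u=S(u_0,f)$, we get
\begin{equation}\label{eq:S}
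\sum_k2^{k/2}\norm{P_ku}_{L^\infty_tL^2_x}\le[u]\les\norm{u_0}_B+\norm f_N .
\end{equation}
By dominated convergence in $k$, it follows that $u\in C(\R;B)$ and that
$e^{-it\Delta}u(t)$ converges in $B$ as $t\to\pm\infty$.

It remains to solve $f=\cN(S(u_0,f))$. The map $S$ is linear and $\cN$ is the
diagonal of a real-trilinear map. So if $u_0,v_0,f,g$ have norm at most $\rho$,
then \eqref{eq:S} and Lemma \ref{lem:tri} give
\[
\norm{\cN(S(u_0,f))-\cN(S(v_0,g))}_N
\les\rho^2\big(\norm{u_0-v_0}_B+\norm{f-g}_N\big).
\]
Fix $\rho$ small. For $\norm{u_0}_B\le\rho$ we have a contraction of the ball
$\norm f_N\le\rho$. Its fixed point $f$ is a Lipschitz function of $u_0$,
vanishing at $u_0=0$, and $u=S(u_0,f)$ is the required solution. If $v$ is a
solution with the same data and $[v]\le\delta_0$, then
$\norm{\cN(v)}_N\les\delta_0^3$. For small $\delta_0$, $\cN(v)$ is thus a fixed
point in the same ball, and $v=u$.

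Now let $B=\dot B^{1/2,1}_{2,1,\theta}$. The vector field $\p_\theta$ commutes
with $P_k$ and $e^{it\Delta}$, and
\[
\p_\theta\p_1=\p_1\p_\theta-\p_2,\qquad \p_\theta\p_2=\p_2\p_\theta+\p_1 .
\]
By the Leibniz rule, applied to each term of the dyadic expansion,
$\p_\theta(uv\,\p_jw)$ is a sum of four products of the kind in Lemma
\ref{lem:tri}, each containing at most one $\p_\theta$. The argument above
therefore applies with $\norm f_N+\norm{\p_\theta f}_N$ and
$[u]+[\p_\theta u]$ in place of $\norm f_N$ and $[u]$. In particular,
\begin{equation}\label{eq:fbound}
\norm{Lu}_N+\norm{\p_\theta Lu}_N\les\norm{u_0}_{\dot B^{1/2,1}_{2,1,\theta}} .
\end{equation}
This completes the proof.
\end{proof}

\section{The space $F^{1/2}$}

Two comparisons with Guo's norm finish the proof of Theorem \ref{thm:main}.

\begin{lem}\label{lem:F}
If $u\in W_k$ and $\wt P_ku=u$, then
$\norm u_{F_k}\les\norm{u(0)}_2+\norm{Lu}_{N_k}$.
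\end{lem}

\begin{proof}
Normalize the right side to be $1$, so that $[u]_k\les1$ by Lemma
\ref{lem:lin}. Split $P_{j,\ve e}$ into two $k$-multipliers according to the
sign of $\xi\cdot\ve e$. Lemma \ref{lem:flux} and \eqref{eq:mult} give
$\norm{P_{j,\ve e}u}_{L^{\infty,2}_{\ve e}}\les2^{-k/2}$. The same bound holds
for every $u\circ A_\beta$, and hence for the average in $\beta$. Also
$\norm h_{L^{6,3}_{\ve e}}\le\norm h_{L^{\infty,2}_{\ve e}}^{1/3}
\norm h_{L^4_{t,x}}^{2/3}$ by H\"older's inequality. Only the $M$ norm is left.

Let $g$ be bounded and compactly supported, with $\norm g_{M'}\le2^{-k/2}$. We
must show that $|\int u\bar g|\les1$. By symmetry we may assume that $g$ is
supported in $t\ge0$. Put
\[
w(t)=\int_t^\infty e^{i(t-s)\Delta}\wt P_kg(s)\,ds,
\]
so that $w\in W_k$ and $Lw=-i\wt P_kg$. By \eqref{eq:dualmax} and Lemma
\ref{lem:var}, the $L^\infty_tL^2_x$ and $L^4_{t,x}$ norms of $w$ are $O(1)$.
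By \eqref{eq:kappa}, \eqref{eq:Mconv} and \eqref{eq:ret},
\[
\int|Lw|\,(\kappa_k*|w|)\les\int|g|\,(\kappa_k*|w|)
\les\norm g_{M'}\norm w_M\les1 .
\]
Thus $[w]_k\les1$, and Duhamel's formula for $u$ gives
\[
\Big|\int u\bar g\Big|\le\norm{u(0)}_2\norm{w(0)}_2+\int|Lu||w|\les1 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:uniq}
If $u$ solves \eqref{eq:DNLS} and $\norm u_{F^{1/2}}\le1$, then
$[u]\les\norm u_{F^{1/2}}$.
\end{lem}

\begin{proof}
Let $u_k=P_ku$, $U_k=\kappa_k*|u_k|$ and
$c_k=\norm{u_k}_{F_k}+\norm{\p_\theta u_k}_{F_k}$. Since
$\p_\beta(u_k\circ A_\beta)=(\p_\theta u_k)\circ A_\beta$, the embedding
$H^1(\cir^1)\subset L^\infty(\cir^1)$ removes the angular averages:
\[
\norm{u_k}_{L^{2,\infty}_{\ve e}}\les2^{k/2}c_k,\qquad
\norm{P_{j,\ve e}u_k}_{L^{\infty,2}_{\ve e}}\les2^{-k/2}c_k\quad(|j-k|\le1).
\]
A partition of unity subordinate to the cones $|\xi_i|>|\xi|/2$ gives
$k$-multipliers $\Pi_1,\Pi_2$ with
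$u_k=\sum_{i=1,2}\sum_{|j-k|\le1}\Pi_iP_{j,\ve e_i}u_k$. By \eqref{eq:kappa}
and translation invariance, $U_k$ is therefore $O(2^{-k/2}c_k)$ in
$L^{\infty,2}_{\ve e_1}+L^{\infty,2}_{\ve e_2}$, and $O(2^{k/2}c_k)$ in every
$L^{2,\infty}_{\ve e}$. H\"older's inequality yields
\begin{equation}\label{eq:Fbil}
\norm{U_kU_l}_{L^2_{t,x}}\les2^{-|k-l|/2}c_kc_l .
\end{equation}
We have $|u_k|+2^{-k}|\nabla u_k|\les U_k$ and $\norm{u_k}_{L^4_{t,x}}\le c_k$.
So \eqref{eq:tri1} and \eqref{eq:tri2} hold for the terms of $\cN(u)$, with
$z_0=U_k/c_k$ and with \eqref{eq:Fbil} in place of Lemma \ref{lem:bil}. The
first shows that $\cN(u)\in L^{4/3}_tL^2_x$, so $u_k\in W_k$. The second,
together with $\int|P_kf|\,U_k\les\int|f|\,U_k$, shows that
\[
\int|Lu_k|\,U_k\le b_kc_k,\qquad\text{where}\quad
\sum_k2^{k/2}b_k\les\norm u_{F^{1/2}}^3 .
\]
Hence $[u_k]_k\les c_k+b_k$. Multiply by $2^{k/2}$ and sum.
\end{proof}

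\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u$ be given by Theorem \ref{thm:besov} with
$B=\dot B^{1/2,1}_{2,1,\theta}$. It depends on $u_0$ in a Lipschitz way and
scatters in $B$. Lemma \ref{lem:F}, applied to $P_ku$ and $P_k\p_\theta u$, and
\eqref{eq:fbound} give $\norm u_{F^{1/2}}\le C\e_0$. If $\delta$ is small,
then by Lemma \ref{lem:uniq} every solution $v$ with the same data and
$\norm v_{F^{1/2}}\le\delta$ has $[v]\le\delta_0$, and so equals $u$. It only
remains to take $\e$ small enough for Theorem \ref{thm:besov} to apply and for
$C\e\le\delta$ to hold.
\end{proof}

\end{document}
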